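\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{{\sf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Maximum cuts of random graphs are nearly bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The imbalance of a cut is the difference between the sizes of its two sides.
How large is it for a maximum cut of the random graph $G(n,1/2)$, and how many
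edges are lost by insisting on a bisection? The bound on the imbalance in the
literature, due to Brightwell, Panagiotou and Steger, is $O(n^{3/4})$.
We show that with high probability both the imbalance and the loss are at most
a power of $\log n$. In particular, in almost every graph each largest
triangle-free subgraph is bipartite with sides of size $n/2\pm\log^{O(1)}n$.
\end{abstract}

\section{Introduction}

For a graph $G$ on $n$ vertices, let $b(G)$ be the largest number of edges in a
cut. The {\em imbalance} of a cut is the absolute difference between the sizes
of its sides. For $0\le m\le n$ with $m\equiv n \pmod 2$, let $b_m(G)$ be the
largest number of edges in a cut of imbalance $m$. A {\em bisection} is a cut of
imbalance at most 1. The maximum cuts of $K_n$ are its bisections, and we ask how
nearly this survives in a random graph.

For sparse graphs the comparison of cuts with bisections has been made at the
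level of leading terms. Zdeborov\'a and Boettcher \cite{ZB} studied the cost of
the balance constraint numerically. Dembo, Montanari and Sen \cite{DMS} showed
that it is $o(\sqrt d\,)n$ for large average degree $d$, and Aronow and Lopatto
\cite{AL}, answering a question of Bandeira, showed that it is $o(n)$ for random
regular graphs of any fixed degree.

For the imbalance itself, Brightwell, Panagiotou and Steger \cite{BPS} proved
the bound $O(n^{3/4}p^{-1/4})$ at edge density $p$, and the same order appears
in the work of Hoshen, Samotij and Zhukovskii \cite{HSZ} on the structure of
large cuts. When $p=1/2$ a symmetry argument brings the exponent down from $3/4$
to $1/2$ (see Section \ref{Remarks}). We show that the true exponent is zero.
As usual, {\em w.h.p.} means with probability tending to 1 as $n\to\infty$.

\begin{thm}\label{MT}
For some constant $C$, w.h.p. every maximum cut of $G_{n,1/2}$ has imbalance at
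most $\log^C n$, and some bisection has at least $b(G_{n,1/2})-\log^C n$ edges.
\end{thm}

\noindent
For comparison, a uniformly random cut has imbalance of order $\sqrt n$, and
moving a single vertex across a maximum cut loses order $\sqrt n$ edges on
average. Theorem \ref{MT} is immediate (with a different $C$) from an estimate
covering every imbalance.

\begin{thm}\label{profile}
For some constant $C$, w.h.p. $G=G_{n,1/2}$ satisfies, for all $m$,
\[
\big|\,b(G)-b_m(G)-m^2/8\,\big|\le (m+1)^{3/2}\log^C n .
\]
\end{thm}

Mantel's Theorem says that a largest triangle-free subgraph of $K_n$ is both
bipartite and balanced. Babai, Simonovits and Spencer \cite{BSS} proved the
first of these for random graphs: w.h.p. every largest triangle-free subgraph of
$G_{n,1/2}$ is bipartite (see also \cite[Theorem 1.3]{BPS}). Such a subgraph is
then a maximum cut, so Theorem \ref{MT} supplies the second.

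\begin{cor}
W.h.p. every largest triangle-free subgraph of $G_{n,1/2}$ is a cut whose sides
have size $n/2\pm\log^Cn$.
\end{cor}

We do not determine the right power of the logarithm. Our $C$ is very large, and
we prove no lower bound on the imbalance. The nonrigorous calculation mentioned
in Section \ref{Remarks} suggests

\begin{conj}\label{conj}
The imbalance of a maximum cut of $G_{n,1/2}$ is typically of order $\sqrt{\log n}$.
\end{conj}

Section \ref{Outline} reduces Theorem \ref{profile} to Lemmas \ref{L1} and
\ref{L2}. Section \ref{Prelim} collects the basic tools, the two lemmas are
proved in Sections \ref{PL1} and \ref{PL2}, and Section \ref{Remarks} discusses
what remains open.

\medskip\noindent
{\bf Usage.}
From now on $G=G_{n,1/2}$, with vertex set $V=\{0,\dots,n-1\}$, and
$V'=V\sm\{0\}$. We take $n$ large and put $L=\log n$ (natural logarithm).
For $S\sub V$, $\nabla S$ is the set of pairs with exactly one end in $S$.
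Functions on vertices or pairs are extended to sets by summation. For a
symmetric matrix $X$, $X(S)$ is the sum over unordered pairs in $S$, $X_S$ is the
principal submatrix on $S$, and $\|X\|$ is the operator norm.

We write $f\lesssim g$ for $f\le Cg$ with $C$ absolute; other dependencies are
shown as subscripts on $O(\cdot)$. A quantity is {\em negligible} if it is
smaller than every fixed power of $1/n$, uniformly in all parameters.
Negligible additive errors are omitted from estimates of expectations.
Finally, $\E[f;\cE]$ means $\E[f\one_\cE]$.

\section{Outline}\label{Outline}

Let $J$ be the symmetric matrix with zero diagonal in which $J_{vw}=-1$ if
$vw\in G$ and $J_{vw}=1$ otherwise. Identify cuts with {\em configurations}
$\sigma\in\{\pm1\}^V$ having $\sigma_0=1$, and set
\[
H(\sigma)=\sum_{v<w}J_{vw}\sigma_v\sigma_w,\qquad M=M(\sigma)=\sum_{v\in V'}\sigma_v .
\]
The cut $\sigma$ has imbalance $|M+1|$, and its size is
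\begin{equation}\label{size}
\kappa(G)+H(\sigma)/4-(M+1)^2/8,
\end{equation}
where $\kappa(G)$ does not depend on $\sigma$. Here $H$ is the Hamiltonian of the
Sherrington--Kirkpatrick model. We will replace the quadratic penalty in
\eqref{size} by one of polylogarithmic slope, and show that even this keeps $M$
small.

Fix
\[
Y=\lceil L^{130}\rceil,\qquad T=100Y,\qquad \beta=1/T,\qquad B=T\lceil L^3\rceil .
\]
A {\em potential} is a $3Y$-Lipschitz function $u:\mathbb Z\to\mathbb R$.
Given $u$, put $H_u=H-u(M)$. Having chosen $G$, draw $\sigma$ from the Gibbs
measure $\mu(\sigma)\propto\exp[\beta H_u(\sigma)]$; $\Pr$ and $\E$ refer to both
choices. The {\em deficit} of a configuration $\sigma$ is
$\max H_u-H_u(\sigma)$. Set
\[
X_{vw}=J_{vw}\sigma_v\sigma_w,\qquad \lambda_v=\sum_wX_{vw}.
\]
Reversing the signs on a set $S$ lowers $H$ by
\begin{equation}\label{flip}
2X(\nabla S)=2\lambda(S)-4X(S).
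\end{equation}

\begin{lemma}\label{L1}
The following hold for every potential.

{\rm (a)} With probability $1-O(n^{-10})$, the deficit of $\sigma$ is at most $B^6$.

{\rm (b)} With probability $1-O(1/L)$, for each $1\le r\le n/L^3$ there are at
least $r$ vertices $v\in V'$ of each sign with $\lambda_v\le B^5\sqrt r$.
\end{lemma}

\begin{lemma}\label{L2}
For some $t\in[-Y,Y]$, the potential $u_t(M)=2Y|M|-tM$ gives
$\Pr(|M|\ge B^7)=O(1/L)$.
\end{lemma}

The idea behind Lemma \ref{L2} is as follows. If $M$ is near some large $m$, then
for most $t$ all nearly optimal configurations have almost the same value of $M$.
On the other hand, at every scale there is a set $R$ that is cheap to reverse.
We can exchange the signs of two vertices while hardly changing the cost of
reversing any relevant set, so $\sigma(R)$ should be of order $\sqrt{|R|}$. For a
suitable scale these two statements conflict.

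\medskip
To deduce Theorem \ref{profile}, take $u=u_t$ from Lemma \ref{L2}. W.h.p. there
is a $\sigma$ with $|M|<B^7$ satisfying both conclusions of Lemma \ref{L1}, and
$\|X_S\|\le L\sqrt{|S|}$ for all $S$ (Proposition \ref{basic} below).
Let $H_m$ be the maximum of $H$ over cuts of imbalance $m$. Since
$0\le u(M)\le 3Y|M|$,
\[
H_m\le H(\sigma)+B^6+3Y(m+1).
\]
Imbalance $m$ is reached from $\sigma$ by reversing
$r=|m-M-1|/2\le B^7(m+1)$ vertices of one sign. If $r\le n/L^3$, we use vertices
from Lemma \ref{L1}(b), and \eqref{flip} gives
$H_m\ge H(\sigma)-O(B^5r^{3/2})$. For larger $r$ the same bound follows from
$|H|\le Ln^{3/2}$. So by \eqref{size} there is a $\kappa'$ with
\[
b_m(G)=\kappa'-m^2/8+O(B^{16}(m+1)^{3/2})\quad\text{for all }m.
\]
Maximizing over $m$ gives $b(G)=\kappa'+O(B^{64})$, and the theorem follows.\qed

\section{Preliminaries}\label{Prelim}

In this section and the next, $u$ is an arbitrary potential. We take
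$\omega=(X,\sigma)$ rather than $(J,\sigma)$ as the random outcome; this is the
usual gauge transformation of spin glass theory.

Let $\sigma^S$ be the configuration obtained by reversing $S$, and then
reversing all signs if $0\in S$. The {\em cost} of $S$ is
\[
c(S)=H_u(\sigma)-H_u(\sigma^S)=2X(\nabla S)+u(M(\sigma^S))-u(M).
\]
Let $\cS$ contain one set, of size at most $n/2$, from each complementary pair.
Then
\begin{equation}\label{law}
\Pr(\omega)=2^{-\binom n2}/Z(\omega),\qquad Z=\sum_{S\in\cS}e^{-\beta c(S)}.
\end{equation}
We use $\av{\cdot}$ for the average over $S\in\cS$ with weights
$e^{-\beta c(S)}/Z$. With $S$ so chosen, $\sigma$ and $\sigma^S$ are, given $G$,
independent samples from $\mu$. By \eqref{law},
\begin{equation}\label{mono}
X'(\nabla S)\ge X(\nabla S)~~\forall S\quad\Longrightarrow\quad
\Pr(X',\sigma)\ge\Pr(X,\sigma).
\end{equation}
This is a form of the fact, basic to \cite{BPS,HSZ}, that a maximum cut remains
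maximum when an edge is added across it.

\begin{prop}\label{basic}
For a suitable constant $C_0$, $\Pr(\|X\|>C_0\sqrt n)\le e^{-3n}$. Moreover,
except with negligible probability:

{\rm (i)} $\|X_R\|\le L\sqrt{|R|}$ for all $R\sub V$;

{\rm (ii)} whenever $|R|\ge B^2$, some $\xi\in\{\pm1\}^R$ has
$\sum_{v<w}X_{vw}\xi_v\xi_w\ge |R|^{3/2}/6$;

{\rm (iii)} $c(S)\ge -B|S|$ for all $S\sub V$.
\end{prop}

\begin{proof}
Apart from (iii), the assertions are unchanged if $X$ is replaced by $J$.
For an $r\times r$ symmetric matrix of independent signs, the norm exceeds
$C(\sqrt r+s)$ with probability at most $4e^{-s^2}$
\cite[Corollary 4.4.8]{Ver}. This gives the first assertion and, by a union
bound, (i), which is trivial for $|R|\le L^2$.

For (ii), let $r=|R|$ and split $R=R_1\cup R_2$ with $|R_1|=\lceil r/2\rceil$.
Let $Q$ be the $R_2\times R_1$ block of $J$ and $g$ a standard Gaussian vector on
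$R_1$. Take $\xi={\rm sign}(g)$ on $R_1$ and $\xi={\rm sign}(Qg)$ on $R_2$. The
mean over $g$ of $\sum_{v<w} J_{vw}\xi_v\xi_w$ is
\[
\tfrac2\pi|R_1||R_2|\arcsin(|R_1|^{-1/2})+\sum_{v<w\in R_2}J_{vw}\rho_{vw},
\]
where $\rho_{vw}=\frac2\pi\arcsin((QQ^{\sf T})_{vw}/|R_1|)$. The first term is at
least $.22r^{3/2}$. Under (i) we have $\|Q\|\le L\sqrt r$, so
$\sum\rho_{vw}^2\le L^2r$. Given such a $Q$, Hoeffding's inequality shows that the
second term is below $-.05r^{3/2}$ with probability at most
$\exp[-r^2/(800L^2)]$, which allows a union bound over $R$.

For (iii), note that
$\E e^{-\beta c(S)}=\E\sum_\sigma\mu(\sigma^S)=1$, and use Markov's inequality and
a union bound.
\end{proof}

For $v\in V'$ put $h_v=\max\{\lambda_v+2B,0\}$, and let
$N(x)=|\{v\in V':h_v\le x\}|$. For $S\sub V'$ we have
$|c(S)-2X(\nabla S)|\le 6Y|S|$, so (iii) and \eqref{flip} imply
\begin{equation}\label{stable}
\lambda_v\ge -B,\quad h_v\ge\max\{B,|\lambda_v|\},\quad X(S)\le h(S)/2
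\qquad (v\in V',~S\sub V').
\end{equation}
Note also that if $N(x)\le Ax^2$ for all $x>0$, then
$\sum_ve^{-h_v/z}\le 2Az^2$ for all $z>0$, and so
\begin{equation}\label{count}
|\{S\sub V':|S|=k,~h(S)\le kz\}|\le e^k(2Az^2)^k/k!\le(15Az^2/k)^k .
\end{equation}

That $N(x)$ should be of order $x^2$ is the ``pseudogap'' predicted by Thouless,
Anderson and Palmer \cite{TAP} and Palmer and Pond \cite{PP}. Propositions
\ref{upper} and \ref{lower} are versions of this prediction. The ideas that too
many vertices with small $h_v$ cause instability, and that the resulting bound
should be attained, come from that literature; see \cite{MW,YBMW}.

\begin{prop}\label{upper}
There is a $C_1$ such that, except with negligible probability,
$N(x)\le C_1x^2$ for all $x>0$.
\end{prop}

\begin{proof}
Take $C_1$ to be a large integer. Suppose the conclusions of Proposition
\ref{basic} hold and this one fails. Maximizing $N(x)/x^2$, we find integers
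$a\ge C_1$ and $x\ge B$ for which $N(x)\ge k:=ax^2$ and the event
$\cE=\{N(z)\le 2az^2~\forall z>0\}$ occurs. Let $U$ consist of $k$ vertices with
$h_v\le x$.

Let $R\sub U$ have size $r=(24x)^2$. Take $\xi$ from Proposition \ref{basic}(ii),
with its sign chosen so that $\sum_{v<w}X_{vw}(\xi_v+\xi_w)\ge0$, and let
$S=\{v\in R:\xi_v=1\}$. By \eqref{stable},
\[
X(R)+r^{3/2}/6\le 4X(S)\le 2rx=r^{3/2}/12 .
\]
Averaging over $R$ gives $X(U)\le-s_0$, where $s_0=\binom k2/(144x)$.

Now fix $a$, $x$ and $s\ge s_0$. Let $n_j$ be the expectation of $\one_\cE$ times
the number of $k$-sets $U\sub V'$ with $X(U)=-s+2j$ and $h(U)\le kx+4j$. Changing
an entry inside $U$ from $-1$ to $1$ preserves $\cE$, increases $h(U)$ by at most
4, and by \eqref{mono} does not decrease probability. Double counting gives
\[
\big(\tbinom k2+s-2j\big)n_j\le\big(\tbinom k2-s+2j+2\big)n_{j+1}.
\]
Thus $n_j\le(1-1/(288x))n_{j+1}$ for $j<d:=\lfloor s_0/4\rfloor$. Since
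$kx+4d\le 2akx$, \eqref{count} gives $n_d\le(120a^2)^k$. Since $d/x\gtrsim ak$,
it follows that $n_0\le e^{-k}\le e^{-B^2}$ if $C_1$ is large. There are only
polynomially many triples $(a,x,s)$.
\end{proof}

\begin{prop}\label{inside}
There is a $C_2$ such that, except with negligible probability,
$X(S)\le h(S)/4+C_2|S|^{3/2}$ for all $S\sub V'$ with $|S|\le n/2$.
\end{prop}

\begin{proof}
By \eqref{stable} it is enough to exclude sets with $|S|=k$, $h(S)=kz$ and
$X(S)=s$, for given $k,z,s$ with $z\ge\max\{B,4C_2\sqrt k\}$ and
$kz/4\le s\le\binom k2$. Let $\cE$ be the event in Proposition \ref{upper}, and
$n_j$ the expectation of $\one_\cE$ times the number of $k$-sets $S\sub V'$ with
$h(S)=kz$ and $X(S)=s-2j$.

Choose $v,v'\in S$ and $w\notin S$ with
$(X_{vv'},X_{vw},X_{v'w})=(1,-1,-1)$, and reverse these three entries. This
lowers $X(S)$ by 2, fixes $h$ on $S$, and preserves $\cE$. A cut separating $v$
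from $v'$ separates one of them from $w$, so \eqref{mono} applies.

The numbers of such switchings (upper signs) and of their inverses (lower signs)
are
\[
\tfrac18\sum_{v<v'}\sum_w(1\pm X_{vv'})(1\mp X_{vw})(1\mp X_{v'w})
=\tfrac{n-k}8\big(\tbinom k2\pm X(S)\big)+O(nk^{3/2}),
\]
provided $\|X\|\le C_0\sqrt n$. Indeed, let $Q$ be the $S\times(V\sm S)$ block of
$X$, and $D$ the $S\times S$ matrix with zero diagonal and other entries
$1\pm X_{vv'}$. The error terms are multiples of $\one^{\sf T}DQ\one$ and
${\rm tr}(DQQ^{\sf T})$, and each is $O(nk^{3/2})$ by Cauchy--Schwarz.

So for large $C_2$ and $j<d:=\lfloor kz/16\rfloor$,
\[
n_j\le(1-z/(8k))\,n_{j+1}+e^{-2n},
\]
where the last term covers outcomes with $\|X\|>C_0\sqrt n$. By \eqref{count},
$n_d\le(15C_1z^2/k)^k\le e^{z^2/400}$. Hence $n_0\le e^{-z^2/400}+e^{-n}$, which
is negligible.
\end{proof}

Call $\omega$ {\em good} if $\|X\|\le C_0\sqrt n$ and the other conclusions of
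Propositions \ref{basic}--\ref{inside} hold. Let $\omega$ be good, $S\in\cS$,
$k=|S|$ and $S'=S\sm\{0\}$. Then
\[
c(S)\ge 2X(\nabla S')-(6Y+4)k-Bk\ge h(S')-4C_2k^{3/2}-6Bk .
\]
(If $0\in S$, reverse $0$ first, at cost at least $-B$, and then $S'$.)
Say $S$ is {\em light} if $h(S')\le 4C_2k^{3/2}+7Bk$. Other sets have
$c(S)\ge Bk$, so their total weight in $\av\cdot$ is negligible. Thus, in
estimating expectations of polynomially bounded quantities,
{\em we may assume that $\omega$ is good and $S$ is light}.

For a function $g$ on $[0,\infty)$ write $g(S)=\sum_{v\in S\sm\{0\}}g(h_v)$.
There is a constant $C_3$ with the following property. If $S$ is light and
$|S|\ge B^2$, or if $S=V$, then
\begin{equation}\label{quarter}
\text{at least $|S|/4$ vertices of $S\sm\{0\}$ have $h_v\le C_3\sqrt{|S|}$}.
\end{equation}
(For $S=V$ use $\sum\lambda_v^2\le C_0^2n^2$.) For these $S$ and any
nonincreasing $g\ge0$ it follows that
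\begin{equation}\label{low}
g(S)\le4\sum\{g(h_v):v\in V',~h_v\le C_3\sqrt{|S|}\}.
\end{equation}
Given a scale $x\in[B,\sqrt n]$, put $\vp_a(z)=(1+z/x)^{-a}$ and
$\Phi_a=\vp_a(V)$. For good $\omega$ and $a\ge3$, Proposition \ref{upper} and
\eqref{low} give
\begin{equation}\label{Phi}
\Phi_a\lesssim x^2,\qquad \Phi_{a-1}\lesssim(\sqrt n/x)\,\Phi_a .
\end{equation}

\medskip
Our other tool is discrete integration by parts. For a pair $e$, let $\omega^e$
be $\omega$ with $X_e$ reversed, and write $f^e(\omega)=f(\omega^e)$. By
\eqref{law},
\[
r_e:=\Pr(\omega^e)/\Pr(\omega)=
\big(1+(\exp[4\beta X_e]-1)\av{\one_{e\in\nabla S}}\big)^{-1}.
\]
So $q_e:=X_e(1-r_e)$ lies between $3\beta\av{\one_{e\in\nabla S}}$ and
$5\beta\av{\one_{e\in\nabla S}}$. Since $\E[X_ef]=-\E[X_er_ef^e]$,
\begin{equation}\label{ibp}
2\E[X_ef]=\E[q_ef]+\E[X_er_e(f-f^e)].
\end{equation}
Set $q_v=\frac1n\sum_{w\neq v}q_{vw}$ and
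$\partial_vf=\frac1n\sum_{w\ne v}|f-f^{vw}|$. As $|S|\le n/2$,
\begin{equation}\label{qv}
\beta\av{\one_{v\in S}}\le q_v\le5\beta\av{\one_{v\in S}+|S|/n}.
\end{equation}
A {\em weight} is a function $\Theta$ of $\omega$ with $0\le\Theta\le n^{10}$.

\begin{prop}\label{stein}
For fixed $a\ge3$, $x\in[B,\sqrt n]$ and any weight $\Theta$,
\[
\E\Big[\Theta\sum_{v\in V'}\vp_a(h_v)\Big(q_v-\frac{2\lambda_v}n\Big)\Big]
=\frac{2a+o(1)}x\,\E[\Theta\Phi_{a+1}]
+O\Big(\E\sum_{v\in V'}\vp_a(h_v)\partial_v\Theta\Big).
\]
\end{prop}

\begin{proof}
Apply \eqref{ibp} with $e=vw$ and $f=\Theta\vp_a(h_v)$. For good $\omega$ we have
$h_v^e=h_v-2X_e$, so
\[
X_e(f-f^e)=-\frac{2a+o(1)}x\,\Theta\vp_{a+1}(h_v)+O(\vp_a(h_v)|\Theta-\Theta^e|).
\]
Also $r_e=1+o(1)$. Now sum over $v$ and $w$ and divide by $n$.
\end{proof}

Call a weight {\em tame} if at each $\omega$ there are $\ell_v\ge0$ with
$\sum_{v\in V'}\ell_v\le1$ and $\partial_v\Theta\le(\ell_v+q_v/L)\Theta$ for all
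$v\in V'$. In particular, $\Theta=1$ is tame.

\begin{prop}\label{mass}
If $\Theta$ is tame and $B^4\le k\le n$, then
\[
\E[\Theta\beta\av{|S|\one_{|S|\le k}}]\lesssim\sqrt k\;\E\Theta
\qquad\text{and}\qquad
\E[\Theta\beta\av{\one_{|S|\ge k}}]\lesssim\E\Theta/\sqrt k .
\]
\end{prop}

\begin{proof}
Use Proposition \ref{stein} with $a=3$ and $x=\sqrt k$. We have
$\Phi_4\lesssim x^2$ and $\sum\vp_3(h_v)\lambda_v\le xn$, and the part of the
error term involving $q_v/L$ is absorbed on the left. So by \eqref{qv},
$\E[\Theta\beta\av{\vp_3(S)}]\lesssim x\,\E\Theta$. If $B^2\le|S|\le k$, then
$\vp_3(S)\gtrsim|S|$ by \eqref{quarter}, while smaller sets contribute at most
$B^2\E\Theta$. This proves the first bound. The second follows by summing over
dyadic ranges of $|S|$.
\end{proof}

\section{Proof of Lemma \ref{L1}}\label{PL1}

For (a), let $k=B^4$, $s=1/(3kL^3)$ and $\Theta=\min\{Z^s,n^{10}\}$. Then
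$|\Theta-\Theta^e|\le2sq_e\Theta$, so $\Theta$ is tame. For good $\omega$, sets of
size at most $k$ contribute at most $e^{2kL^3}$ to $Z$. Hence $Z^s\ge e$ implies
$\av{\one_{|S|\ge k}}\ge1/2$, and Proposition \ref{mass} gives
\[
\E\Theta\le e+2\E[\Theta\av{\one_{|S|\ge k}}]\le e+O(T/B^2)\E\Theta .
\]
So $\E\Theta\le3$, and $Z^s<n^{10}$ with probability $1-O(n^{-10})$. In that case
the deficit is at most $T\log Z\le30TkL^4\le B^6$.

Part (b) rests on a converse to Proposition \ref{upper}.

\begin{prop}\label{lower}
There are constants $\alpha\ge4$ and $K$ such that $\Psi=\Phi_\alpha+x$ satisfies
$\E[x^2/\Psi]=O(1)$ for all $x\in[B^4,\sqrt n/K]$.
\end{prop}

\begin{proof}
We choose $\alpha$ and then $K$ at the end. Set $f(x)=\E[x^2/\Psi]$,
$\Theta=x^2/\Psi^2$ and
\[
D=x\,\frac{d\Phi_\alpha}{dx}=\alpha(\Phi_\alpha-\Phi_{\alpha+1})
=\alpha\sum_{v\in V'}\vp_\alpha(h_v)\frac{h_v}{x+h_v}.
\]
Then $\E[\Theta\Phi_\alpha]\le f$, $\E\Theta\le f/x$ and
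$xf'=f-\E[\Theta(D-\Phi_\alpha)]$. We will show
\begin{equation}\label{goal}
\E[\Theta(D-\Phi_\alpha)]\le f/2+O_{\alpha,K}(1).
\end{equation}
This suffices. It shows that $f$ is increasing wherever it exceeds a certain
constant, while $f(\sqrt n/K)=O_{\alpha,K}(1)$ by \eqref{quarter} with $S=V$.

We first record the weights to be used. Let $g=x\vp_{\alpha-1}$ and, for
$z\ge x$, let $G_z=\sum_{v\in V'}g(h_v)(1+h_v/z)^{-2}$. Reversing $X_{vw}$
affects only the summands of $\Psi$ or $G_z$ indexed by $v$ and $w$, each by a
factor $1+O_\alpha(1/x)$. Hence $\sum_v\partial_v\Theta=O_\alpha(\Theta/x)$, and
similarly for $\Theta G_z$. In particular these weights are tame.

Let $\psi(z)=(z/x)\vp_\alpha(z)=\vp_{\alpha-1}(z)-\vp_\alpha(z)$. Subtract the
case $a=\alpha$ of Proposition \ref{stein} from the case $a=\alpha-1$. Since
$(\alpha-1)\Phi_\alpha-\alpha\Phi_{\alpha+1}=D-\Phi_\alpha$, we get
\[
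\E[\Theta(D-\Phi_\alpha)]
=\frac x2\,\E\Big[\Theta\sum_{v\in V'}\psi(h_v)(q_v-2\lambda_v/n)\Big]+o(f).
\]
By \eqref{stable}, $-\psi(h_v)\lambda_v\le B\vp_\alpha(h_v)$, so the $\lambda_v$
terms contribute at most $xBf/n=o(f)$. Using \eqref{qv} and $x\psi\le g$,
\begin{equation}\label{hazard}
\E[\Theta(D-\Phi_\alpha)]\le
3\E\big[\Theta\beta\av{x\psi(S)+g(V)|S|/n}\big]+o(f).
\end{equation}
We split the term $x\psi(S)$ according to $|S|$.

\medskip\noindent
{\em Small sets: $|S|\le x^2/K^2$.}
We have $x\psi(S)\le h(S\sm\{0\})$. If $|S|<B^2$, this is $O(B^3)$, and the
contribution is $O(B^3f/x)=o(f)$. Otherwise it is $O(|S|^{3/2})$, which by
\eqref{quarter} is $O_\alpha(x\vp_\alpha(S)/K)$. Proposition \ref{stein},
\eqref{qv} and \eqref{Phi} give
\[
\E[\Theta\beta\av{\vp_\alpha(S)}]
=O_\alpha\big(\E[\Theta(\Phi_{\alpha+1}/x+x\Phi_{\alpha-1}/n+1/x)]\big)
=O_\alpha(f/x).
\]
So small sets contribute $O_\alpha(f/K)+o(f)$.

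\medskip\noindent
{\em Medium sets: $x^2/K^2<|S|<K^2x^2$.}
If such a light set exists, then \eqref{quarter} forces
$x^2=O_{\alpha,K}(\Psi)$, so that $\Theta=O_{\alpha,K}(x^{-2})$. Since
$x\psi(S)\le x|S|$, Proposition \ref{mass} with weight 1 bounds the contribution
by $O_{\alpha,K}(1)$.

\medskip\noindent
{\em Large sets, and the term $g(V)|S|/n$.}
Let $z$ run through the numbers $2^jKx\le\sqrt n$, $j\ge0$. By \eqref{low},
$g(S)\lesssim G_z$ when $z^2\le|S|<4z^2$, and $g(V)\lesssim G_z$ for the last $z$.
By Proposition \ref{mass} with the weights $\Theta G_z$, the contribution is
$O(\sum_z\E[\Theta G_z]/z)$. Moreover
\[
\sum_z\frac{G_z}z=\sum_vg(h_v)\sum_z\frac z{(z+h_v)^2}
\lesssim\sum_v\vp_\alpha(h_v)\frac{x+h_v}{Kx+h_v}
\le\frac{\Phi_\alpha}K+\frac D\alpha .
\]
The implied constants in this case do not depend on $\alpha$ or $K$.

\medskip
Since $\E[\Theta D]\le\E[\Theta(D-\Phi_\alpha)]+f$, inserting these bounds in
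\eqref{hazard} gives \eqref{goal}, provided $\alpha$ is large and $K$ is large in
terms of $\alpha$.
\end{proof}

From now on $\alpha$ and $K$ are fixed. To prove (b), consider the powers of two
$x\in[B^4,\sqrt n/K]$. By Proposition \ref{lower} and Markov's inequality, with
probability $1-O(1/L)$ all of them have $\Psi\ge x^2/L^2$. By Proposition
\ref{upper}, vertices with $h_v>L^2x$ contribute $O(x^2/L^4)$ to $\Psi$. So
$N(L^2x)\ge x^2/(2L^2)$.

The set $\{v:h_v\le L^2x\}$ is determined by $X$. Reversing one $\sigma_v$,
$v\in V'$, with $X$ fixed changes each cost by at most $12Y$. So by \eqref{law},
given $X$ and the other signs, each value of $\sigma_v$ has probability at least
$1/3$. By Chernoff's inequality, except with negligible probability each of our
sets contains at least $x^2/(8L^2)$ vertices of each sign. Given $r$, take the
least $x$ with $x^2\ge8L^2r$; then $L^2x\le B^5\sqrt r$.\qed

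\section{Proof of Lemma \ref{L2}}\label{PL2}

We begin with a crude bound on $M$, and a bound showing that the special vertex
$0$ is rarely involved.

\begin{prop}\label{top}
If $u=u_t$ with $|t|\le Y$, then
\[
\E|M|\lesssim L\sqrt n/Y\qquad\text{and}\qquad
\E\beta\av{\one_{0\in S}}\lesssim L/\sqrt n .
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{EM}
\E|M|\lesssim\sqrt n/y\qquad\text{when } u(M)=y|M|,~~0<y\le3Y.
\end{equation}
Let $P_m=\Pr(M=m)$ and $V^\pm=\{v\in V':\sigma_v=\pm1\}$. For $S\in\cS$ choose
$S^*\in\{V'\cap S,V'\sm S\}$ so that $M':=M-2\sigma(S^*)\ge0$. Then
$c(S)=2X(\nabla S)+y(M'-|M|)$.

Suppose $M=m\ge2$, and reverse one $\sigma_v$ with $X$ fixed. If $v\in V^+$, no
cost decreases, and $c(S)$ increases by $4y$ when $v\in S^*$. So $\Pr(\omega)$ is
multiplied by at least $1+\beta y\av{\one_{v\in S^*}}$. If $v\in V^-$, no cost
increases, and $c(S)$ decreases by $4y$ when $v\in S^*$ and $M'\ge2$. So the
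factor is at most $1-\beta y\av{\one_{v\in S^*,M'\ge2}}$. Summing over $v$ and
$\omega$ gives
\begin{align*}
\tfrac{n-1}2(P_{m-2}-P_m)&\ge\beta y\,\E[\av{|S^*\cap V^+|};M=m],\\
\tfrac{n-1}2(P_m-P_{m+2})&\ge\beta y\,\E[\av{|S^*\cap V^-|\one_{M'\ge2}};M=m].
\end{align*}
At least half of $S^*$ lies in $V^+$ if $M'\le m$, and at least half lies in
$V^-$ otherwise. Also $|S^*|\ge|S|-1$. Hence
\[
(n-1)(P_{m-2}-P_{m+2})\ge\beta y\,\E[\av{|S|}-1;M=m].
\]
For good $\omega$, Proposition \ref{basic}(ii) and (iii) give
$X(V)=H(\sigma)\ge n^{3/2}/7$. Summing \eqref{ibp} over all $e$, with
$f=\one_{M=m}$, we get $\E[\beta\av{|S|};M=m]\gtrsim\sqrt n\,P_m$. Thus
$P_{m-2}-P_{m+2}\gtrsim yP_m/\sqrt n$. Multiply by $m$ and sum over $m\ge2$. The
left side sums to $O(1)$, and $M$ is symmetric, so \eqref{EM} follows.

For a function $f$ of $J$ and the configuration, let
$F(f)=\E\, T\log\sum_\sigma e^{\beta f(\sigma)}$. The derivative of $F(H-y|M|)$ in
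$y$ is $-\E|M|$. Integrating \eqref{EM} (and $|M|\le n$) and using
$u_t\le3Y|M|$, we find that
\begin{equation}\label{free}
F(H_u)\ge F(H)-O(L\sqrt n)\qquad\text{for }u=u_t.
\end{equation}
By Jensen's inequality, for any potential $u$ and any $f$,
\begin{equation}\label{jensen}
\E f(\sigma)\le F(H_u+f)-F(H_u).
\end{equation}
Taking $u=u_t$ and $f=u_t(M)\ge Y|M|$ gives the first assertion.

Taking instead $f=u_t(M)+\lambda_0$, where
$\lambda_0=\sum_wJ_{0w}\sigma_w$, gives
\[
\E\lambda_0\le F(H+\lambda_0)-F(H)+O(L\sqrt n).
\]
Write $F_k$ for the value of $F(H)$ on $k$ vertices. We claim that
$F(H+\lambda_0)\le F_{n+6}$. In $F_{n+6}$, keep only the configurations in which
the six new signs are $1$. Up to a constant of mean zero, this replaces each
$J_{0w}$ by a sum of seven independent signs, whose mean absolute value is
$35/16$. By Jensen's inequality we may replace that sum by $35/16$ times its
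sign. We may then replace $35/16$ by 2, since the resulting value of $F$ is even
and convex in this factor. This proves the claim.

Next, \eqref{jensen} on $k+1$ vertices with $u=0$ and $f=-\lambda_v$, $v\ne0$,
gives $F_{k+1}-F_k\le T\log2+\E\lambda_v$. Here
$\E\lambda_v\le\E\|J\|\lesssim\sqrt k$, by symmetry among the vertices. So
$F_{n+6}-F_n\lesssim\sqrt n$, and $\E\lambda_0\lesssim L\sqrt n$ for $u=u_t$.
Finally, \eqref{ibp} with $f=1$ gives $\E q_0=2\E\lambda_0/n$, and the second
assertion follows from \eqref{qv}.
\end{proof}

We next find cheap sets at every scale. Fix $\eps=L^{-4}$ and, given $x$, put
\[
k_1=\eps^2x^2,\quad k_2=x^2/\eps^2,\quad\Lambda=x/\eps,\quad
\cW=\{R\sub V':k_1\le|R|\le k_2\}.
\]
Let $\cE$ be the event that some $R\in\cW$ has $c(R)\le2\Lambda$.

\begin{prop}\label{cheap}
If $u=u_t$ with $|t|\le Y$, and $B^6\le x\le\eps\sqrt n/L$, then
$\Pr(\cE)=1-O(\sqrt\eps)$.
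\end{prop}

\begin{proof}
Let $\Theta$ be $\min_{R\in\cW}c(R)/\Lambda-1$, truncated to $[0,1]$. Then
$\Theta=1$ off $\cE$, and $\partial_v\Theta\le4/\Lambda$. Proposition \ref{stein}
with $a=\alpha-1$, together with \eqref{stable}, \eqref{Phi} and \eqref{qv}, gives
\[
\E[\Theta\Phi_\alpha]/x\lesssim\E[\Theta\beta\av{\vp_{\alpha-1}(S)}]
+x^2\big(\E\beta\av{|S|}/n+B/n+1/\Lambda\big).
\]
The second term is $O(\eps x)$ by Proposition \ref{mass}. In the first we use
$\vp_{\alpha-1}(S)\lesssim\min\{|S|,x^2\}$. Sets with $|S|<k_1$ or $|S|>k_2$
contribute $O(\eps x)$ by Proposition \ref{mass} with weight 1. Sets containing
$0$ contribute $O(\eps x)$ by Proposition \ref{top}. Any other $S$ lies in $\cW$,
so if $\Theta>0$ then $\sigma^S$ has deficit more than $\Lambda\ge B^6$. Since
$\sigma^S$ is a sample from $\mu$, this has probability $O(n^{-10})$ by Lemma
\ref{L1}(a).

Thus $\E[\Theta\Psi]\lesssim\eps x^2$. By Cauchy--Schwarz and Proposition
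\ref{lower}, $(\E\Theta)^2\le\E[\Theta\Psi]\,\E[1/\Psi]\lesssim\eps$.
\end{proof}

From here on $t$ is uniform in $[-Y,Y]$, $u=u_t$, and $\Pr$ and $\E$ include the
choice of $t$. Fix $m$ with $B^7\le m\le L^2\sqrt n/Y$, and let
$\cM=\{m\le M<2m\}$. We will show
\begin{equation}\label{main}
\Pr(\cM)\lesssim L^{-2}.
\end{equation}
This proves the lemma. Indeed, $\Pr(|M|\ge L^2\sqrt n/Y)\lesssim1/L$ by
Proposition \ref{top}, and $O(L)$ values of $m$ cover the remaining positive
values $M\ge B^7$. Negative values are symmetric, as we see by negating $t$ and
all $\sigma_w$ and $J_{0w}$ with $w\in V'$. Some $t$ then does as well as the
average.

Set $x=m/\sqrt Y$, which lies in the range of Proposition \ref{cheap}, and
$\delta=\eps^5x$. Note that
\begin{equation}\label{params}
\delta\le\Lambda\le\delta^2,\qquad \delta=o(m),\qquad Yk_2=o(n),\qquad
Yx/\sqrt n\le L^2/\sqrt Y .
\end{equation}

\medskip\noindent
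{\em Averaging over $t$.}
Let $\cI$ be the event that every $R\in\cW$ with $c(R)\le3\Lambda$ has
$|\sigma(R)|\le\delta$. Call $S$ {\em ordinary} if $0\notin S$ and
$M-2\sigma(S)\ge4$, and let $\mathcal O$ be the family of sets that are not
ordinary. We claim that
\begin{equation}\label{isol}
\Pr(\cM\sm\cI)\lesssim L^{-21}\qquad\text{and}\qquad
\E[\beta\av{\one_{S\in\mathcal O}};\cM]\lesssim\frac L{\sqrt n}+\frac1{mY}.
\end{equation}

Let $\chi$ be truncation to $[0,3m]$. Given $G$ and real $t$, let $M_t$ be the
value of $M$ at a maximizer of $H-2Y|M|+tM$; it is nondecreasing in $t$. Put
$\eta=8\Lambda/\delta$. Comparing a configuration $\xi$ of deficit at most
$4\Lambda$ at $t$ with the maximizers at $t\pm\eta$ gives
\[
M_{t-\eta}-\delta/2\le M(\xi)\le M_{t+\eta}+\delta/2 .
\]
If $\cM\sm\cI$ occurs and $\sigma$ has deficit at most $B^6$, we may apply this to
$\sigma$ and to $\sigma^R$, where $R$ violates $\cI$. This yields
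$\chi(M_{t+\eta})-\chi(M_{t-\eta})\ge\delta$. The left side is nonnegative and has
integral at most $6\eta m$ over $t\in\mathbb R$. With Lemma \ref{L1}(a), it
follows that
\[
\Pr(\cM\sm\cI)\lesssim\frac{\eta m}{\delta Y}\lesssim\eps^{-11}Y^{-1/2}\le L^{-21}.
\]

For the second bound, again fix $G$. The $\mu$-mean of $\chi(M)$ lies in $[0,3m]$,
and its derivative in $t$ is $\beta\,{\rm Cov}_\mu(\chi(M),M)$. This derivative
is at least a constant multiple of $\beta m^2$ times the probability that two
independent samples from $\mu$ have $M\in[m,2m)$ and $M<4$ respectively.
Integrating over $t$ gives the term $1/(mY)$, and Proposition \ref{top} handles
the sets containing $0$. This proves \eqref{isol}.

\medskip\noindent
{\em Exchanging signs.}
Let $y=2Y-t$ be the slope of $u$ on the positive integers, and
$y_0=\lfloor y\rfloor$. Put $N_{ij}=\{w\ne i,j:X_{iw}=1,~X_{jw}=-1\}$. A
{\em move} consists of $i\in V^+$, $j\in V^-$ and a set $W\sub N_{ij}$ of size
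$y_0$. It turns $\omega$ into $\omega'$ by exchanging $\sigma_i$ with $\sigma_j$,
and $X_{iw}$ with $X_{jw}$ for each $w\in W$. It preserves $M$ and is undone by
the move $(j,i,W)$. Give it the rate
\[
\frac1{n\binom{\nu}{y_0}}\min\Big\{1,\frac{\Pr(\omega')}{\Pr(\omega)}\Big\},
\qquad\nu=\max\{|N_{ij}|,\,|N_{ji}|+y_0\},
\]
where the probabilities are those for the given $t$. A move and its inverse have
the same $\nu$, so these are reversible (Metropolis) rates. Write
$\Delta\Gamma=\Gamma(\omega')-\Gamma(\omega)$, and let $\cL\Gamma(\omega)$ be the
sum over all moves of the rate times $\Delta\Gamma$. By reversibility,
\begin{equation}\label{zero}
\E[\cL\Gamma;\cM]=0\qquad\text{for every function }\Gamma.
\end{equation}

Let $\omega\in\cM$. Every $S$ has $|\Delta c(S)|\le24Y$. If $S$ does not separate
$i$ from $j$, then $\sigma(S)$ and $X(\nabla S)$ are unchanged. If $i\in S$ and
$j\notin S$, then $\Delta\sigma(S)=-2$ and
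$\Delta X(\nabla S)=-2y_0+4|W\cap S|$. In the remaining case both signs are
reversed. For ordinary $S$ we have $c(S)=2X(\nabla S)-2y\sigma(S)$ before and
after the move, so the terms of order $y$ cancel:
\begin{equation}\label{dc}
\Delta c(S)=-\big(2(y-y_0)+4|W\cap S|\big)\,\Delta\sigma(S).
\end{equation}
Since $\Pr(\omega)/\Pr(\omega')=\av{e^{-\beta\Delta c(S)}}$, the quantity
$\pi=1-\min\{1,\Pr(\omega')/\Pr(\omega)\}$ satisfies
\begin{equation}\label{reject}
\pi\lesssim\beta\av{\one_{i\in S}+\one_{j\in S}+|W\cap S|+Y\one_{S\in\mathcal O}}.
\end{equation}

We apply \eqref{zero} to the following function. Fix a smooth $f\ge0$ that equals
$1+z^2$ on $[-1,1]$ and vanishes off $[-2,2]$. Fix a smooth
$g:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,2]$ and 0 on $[3,\infty)$. Let
\[
\gamma_R=f(\sigma(R)/\delta)\,g(c(R)/\Lambda),\qquad
\Gamma=\max_{R\in\cW}\gamma_R .
\]
Errors will be measured by
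\[
\rho=\beta\av{\min\{|S|,k_2\}}+k_2Y\beta\av{|S|/n+\one_{S\in\mathcal O}}.
\]
We assert that for good $\omega\in\cM$,
\begin{equation}\label{drift}
\eps^8\cL\Gamma\ge\tfrac12\one_{\cE\cap\cI}
-O\big(\eps^{-4}(1-\one_\cI)+\eps^2+\eps^3\rho/x\big).
\end{equation}

This implies \eqref{main}. By Proposition \ref{mass}, \eqref{isol} and
\eqref{params},
\[
\frac{\eps^3}x\,\E[\rho;\cM]\lesssim
\frac{\eps^3}x\Big(\sqrt{k_2}+k_2\Big(\frac{YL}{\sqrt n}+\frac1m\Big)\Big)
\lesssim\eps^2 .
\]
Outcomes that are not good may be ignored, since $\cL\Gamma=O(n)$. So
\eqref{zero}, \eqref{drift} and \eqref{isol} give
$\Pr(\cM\cap\cE\cap\cI)\lesssim\eps^{-4}L^{-21}+\eps^2\lesssim L^{-5}$. Now
\eqref{main} follows from \eqref{isol} and Proposition \ref{cheap}.

\medskip\noindent
{\em Proof of \eqref{drift}.}
If $\Gamma(\omega)=0$, then $\cL\Gamma\ge0$ and $\cE$ fails, so we are done.
Otherwise let $R$ attain the maximum, and put $k=|R|$. Then
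$\cL\Gamma\ge\cL\gamma_R$. Also $|\sigma(R)|\le2\delta$ and $c(R)\le3\Lambda$; in
particular $R$ is ordinary.

Only moves for which $R$ separates $i$ from $j$ affect $\gamma_R$. Let
$\cP\sub V^+\times V^-$ be the set of these pairs $(i,j)$. Then
$kn/4\le|\cP|\le kn$, and counting pairs gives
\begin{equation}\label{linear}
\frac1n\sum_\cP\Delta\sigma(R)=\frac{kM-(n-1)\sigma(R)}n=O(\delta+k/\sqrt n).
\end{equation}

We next check that the sets $N_{ij}$ are on average well distributed. Put
\[
d_{ij}=\frac Yn+\frac1n\sum_{U\in\{R,V\}}
\Big(\big||N_{ij}\cap U|-\tfrac{|U|}4\big|+\big||N_{ji}\cap U|-\tfrac{|U|}4\big|\Big).
\]
We claim that
\begin{equation}\label{disc}
\frac1n\sum_\cP d_{ij}\lesssim k/\sqrt n .
\end{equation}
To see this, write
\[
4|N_{ij}\cap U|=|U|+(X\one_U)_i-(X\one_U)_j-\sum_{w\in U}X_{iw}X_{jw}+O(1).
\]
Each pair in $\cP$ has one end $v\in R$; call the other $v'$. Since
$\|X\|\le C_0\sqrt n$, for fixed $v$ the sums over $v'$ of $|(X\one_U)_{v'}|$ and
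of $|\sum_{w\in U}X_{vw}X_{v'w}|$ are $O(n^{3/2})$. Similarly
$\sum_{v\in R}|(X\one_R)_v|\lesssim k\sqrt n$. Lastly, by \eqref{stable},
\[
\sum_{v\in R}|(X\one_V)_v|\le\lambda(R)+2Bk
=c(R)/2+y\sigma(R)+2X(R)+2Bk\lesssim k\sqrt n .
\]
These bounds give \eqref{disc}.

Fix $(i,j)\in\cP$, and suppose first that $d_{ij}\le1/100$. Let $\E_W$ denote the
average over $y_0$-subsets $W$ of $N_{ij}$, and put $\zeta=|W\cap R|$. Here
$|N_{ij}|\ge n/5$ and $y_0k=o(n)$, so
\[
\tbinom{|N_{ij}|}{y_0}\big/\tbinom\nu{y_0}=1-O(Yd_{ij}),\quad
\E_W\zeta=\frac{y_0k}n+O(Yd_{ij}),\quad\E_W(1+\zeta)^2=O(1).
\]
For the same reason $\E_W[(1+\zeta)|W\cap S|]\lesssim Y|S|/n$ for every $S$. Thus
\eqref{reject} gives
\[
\E_W[(1+\zeta)\pi]\lesssim
\pi_{ij}:=\beta\av{\one_{i\in S}+\one_{j\in S}+Y|S|/n+Y\one_{S\in\mathcal O}},
\]
and we note that $\frac1n\sum_\cP\pi_{ij}\le2\rho$.

By \eqref{dc} and \eqref{params}, $|\Delta\gamma_R|\lesssim(1+\zeta)/\delta$, and
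Taylor's theorem gives
\[
\Delta\gamma_R=
\Big(\frac{f'g}\delta-\frac{(2(y-y_0)+4\zeta)fg'}\Lambda\Big)\Delta\sigma(R)
+\frac{2f''g}{\delta^2}+O\Big(\frac{(1+\zeta)^2}{\delta\Lambda}\Big).
\]
Here $f$, $g$ and their derivatives are evaluated at $\sigma(R)/\delta$ and
$c(R)/\Lambda$. Let $\theta$ be the coefficient of $\Delta\sigma(R)$ with $\zeta$
replaced by $y_0k/n$. It does not depend on the pair, and $\theta=O(1/\delta)$.
Combining these estimates, $n$ times the contribution of $(i,j)$ to
$\cL\gamma_R$ is
\[
\theta\,\Delta\sigma(R)+\frac{2f''g}{\delta^2}
+O\Big(\frac1{\delta\Lambda}+\frac{Yd_{ij}+\pi_{ij}}\delta\Big).
\]
This formula also holds when $d_{ij}>1/100$, because the pair has total rate at
most $1/n$ and $|\Delta\gamma_R|\lesssim Y/\delta$.

Summing over $\cP$ and using \eqref{linear} and \eqref{disc},
\[
\cL\gamma_R=\frac{2|\cP|f''g}{n\delta^2}
+O\Big(1+\frac{k_2}{\delta\Lambda}+\frac{Yk_2}{\delta\sqrt n}+\frac\rho\delta\Big).
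\]
By \eqref{params}, $\eps^8$ times the error term is $O(\eps^2+\eps^3\rho/x)$.
The main term is always $O(k_2/\delta^2)=O(\eps^{-12})$. On $\cI$ we have
$|\sigma(R)|\le\delta$, so $f''=2$, $f\le2$, and the main term is nonnegative. If
$\cE$ also holds, then $\Gamma\ge1$ and hence $g\ge1/2$. The main term is then at
least $k_1/(2\delta^2)=\eps^{-8}/2$. This proves \eqref{drift}, and with it the
lemma.\qed

\section{Remarks}\label{Remarks}

\noindent
{\bf The bound $\sqrt n$.}
For fixed $\xi\in\{\pm1\}^V$, the law of $J$ is invariant under
$J_{vw}\mapsto J_{vw}\xi_v\xi_w$. So a uniformly chosen maximizer of $H$ is a
uniformly random cut. By \eqref{size}, no maximum cut is less balanced than this
maximizer. This is the symmetry argument mentioned in the introduction.

\bigskip\noindent
{\bf The true order.}
Conjecture \ref{conj} comes from treating $M/\sqrt n$ as one more coordinate in
Parisi's equations at zero temperature. This suggests that $\E M^2$ is of order
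$\int_0^1(\chi(q)+n^{-1/2})^{-2}dq$, where now $\chi(q)$ is the integral over
$[q,1]$ of the Parisi order parameter. If $\chi(q)$ is of order $\sqrt{1-q}$, as
the physics literature predicts, the integral is of order $\log n$. This is only a
heuristic, and it is not used above.

\bigskip\noindent
{\bf Minimum bisection.}
A maximum bisection of $G$ is a minimum bisection of its complement. So by
Theorem \ref{MT}, w.h.p. the maximum cut of $G$ and the minimum bisection of its
complement (which has the same law as $G$) have sizes adding to
$n^2/4+O(\log^Cn)$. This may be viewed as a dense counterpart of the relation
between maximum cut and minimum bisection proposed in \cite{ZB}.

\bigskip\noindent
{\bf Other densities.}
We have used $p=1/2$ in an essential way. Only at this density does the prior
weight in \eqref{law} not depend on $\sigma$, so that signs can be changed while
$X$ stays almost fixed. We expect Theorem \ref{MT} to hold for every fixed
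$p\in(0,1)$, but have not proved this.

\end{document}
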